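\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{The}{Theorem}[subsection]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Mf}{\mathbf{M}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Tf}{\mathbf{T}}
\newcommand{\HG}{\widehat{\mathbf{G}}}
\newcommand{\HT}{\widehat{\mathbf{T}}}
\newcommand{\HB}{\widehat{\mathbf{B}}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\ZG}{\mathfrak{Z}}

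\title[Depth zero blocks]{A short proof of the Dat--Lanard theorem on depth zero blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dat and Lanard matched the depth $0$ blocks of a quasi-split $p$-adic group over
$\overline{\ZM}[\frac1p]$ with the connected components of the space of tame Langlands
parameters. Their proof rests on a case-by-case study of unipotent blocks of finite
reductive groups. We give a short uniform proof, without Deligne--Lusztig theory or the
theory of depth $0$ types. A counting argument and the Steinberg character show that every
block contains an Iwahori-spherical representation. The space of parameters is also
treated directly. A brief supplement removes the hypothesis that the group be quasi-split.
\end{abstract}

\maketitle

\section{Main results}

This note gives a new proof of the theorems of Dat and Lanard \cite{DL} on blocks over the
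ring $R:=\overline{\ZM}[\frac1p]\subset\CM$. The statements come first, followed by a
comparison with earlier work.

\begin{The}[Theorem \ref{finite}]\label{A}
The group algebra over $R$ of a finite reductive group in characteristic $p$ has no
central idempotent other than $0$ and $1$. The same holds for every finite group having an
irreducible character that vanishes on all non-trivial $p$-elements.
\end{The}

The first assertion is \cite[Thm.~1.0.1]{DL}. The second gives a sufficient condition for
abstract finite groups, of the kind asked for there.

\medskip

Now let $F$ be a non-archimedean local field whose residue field $k$ has characteristic
$p$ and $q$ elements. Let $W_F\supset I_F\supset P_F$ be its Weil, inertia and wild
inertia groups, and $\Fr$ an arithmetic Frobenius. Let $\Gf$ be a connected reductive
$F$-group, $G=\Gf(F)$, and let $\HG\supset\HB\supset\HT$ be the pinned dual group over
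$R$. We compare the category $\Rep^0_R(G)$ of smooth $RG$-modules of depth $0$ with the
$R$-scheme
\[ \ZC:=Z^1(W_F^0,\HG)_{\rm tame} \]
of \cite{DHKM}. Its points are the cocycles of the discretized Weil group $W_F^0$ that
become trivial on $P_F$ after \'etale-local conjugation.

An element $z\in Z(\HG)^{I_F}(R)$ gives an object on each side: a character
$\chi_z:G\to R^\times$, through the Kottwitz map, and the cocycle $\varphi_z$ that is
trivial on inertia and sends $\Fr$ to $z$. Let $A$ be the $p$-primary torsion subgroup of
$(X^*(\HT)_{I_F})^{\Fr}$, and put $A^\vee:=\Hom(A,R^\times)$. The main theorem of
\cite{DL} can be stated as follows.

\begin{The}[\S\ref{pf}]\label{B}
Let $\Gf$ be quasi-split. There is a unique bijection from the blocks of $\Rep^0_R(G)$ to
the connected components of $\ZC$ that sends the block of $\chi_z$ to the component of
$\varphi_z$, for every $z$. Twisting by the $\chi_z$ and by the $\varphi_z$ induces simply
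transitive actions of $A^\vee$ on these two sets, for which the bijection is equivariant.
If $\Gf$ is tamely ramified, then $A=0$ and $\Rep^0_R(G)$ is indecomposable.
\end{The}

The proof in \cite{DL}, which is the only one we know, goes through Theorem \ref{A}. That
theorem is obtained from Lusztig series, results of Brou\'e--Michel and Hiss, and the
classification of unipotent $\ell$-blocks by $d$-Harish-Chandra theory. The simple types
are then examined one at a time, using symbols, primitive prime divisors and tables. The
passage to $G$ uses Morris's types and consistent systems of idempotents on the building.
The dual side relies on the connectedness theorem \cite[Thm.~4.29]{DHKM}.

None of this is needed. A central idempotent with coefficients in $R$ vanishes on the
non-trivial semisimple elements of the reductive quotient of a parahoric subgroup, by an
elementary counting argument (Lemma \ref{vanish}). The Steinberg character vanishes on the
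elements that are not semisimple. Their pairing is therefore a single term, which cannot
be cancelled. So every depth $0$ block contains an Iwahori-spherical representation, and
then a character $\chi_z$.

On the group side we quote only Bruhat--Tits theory, the existence of the depth $0$
summand, the basic properties of the Steinberg character, and two classical facts about
complex principal series. On the dual side we quote the construction and flatness of $\ZC$
and standard facts on automorphisms of reductive groups, but no connectedness result for
spaces of parameters.

\medskip

Dat and Lanard expected the quasi-split hypothesis to be superfluous. Without it, they
proved indecomposability under conditions that exclude $p$-torsion in the target of the
Kottwitz map \cite[Thm.~1.0.5]{DL}, a result used in \cite{DF}. Our last subsection, on
which Theorem \ref{B} does not depend, confirms their expectation.

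\begin{The}[\S\ref{general}]\label{C}
Theorem \ref{B} holds for every connected reductive $F$-group.
\end{The}

Several ingredients are borrowed. For central idempotents of finite groups, Lemma
\ref{vanish} is a theorem of Osima \cite{Osima}. Theorem \ref{A} follows from it so
quickly that it may be known to specialists in this form. Expanding a high power of an
idempotent and rotating the factors is a familiar device for group rings, see
\cite{Cliff}, and it recalls McKay's proof of Cauchy's theorem. The positivity of the
trace of an idempotent goes back to Kaplansky. For $p$-adic groups, the closest result is
that central idempotents over $\CM$ are supported on compact elements \cite{Dat03}. The
group $A$, Lemma \ref{lattice}, the congruence between characters in Lemma \ref{upper} and
the idempotents $e_{x,\psi}$ of Lemma \ref{lower} come from \cite{DL}; we reprove what we
use. On the dual side, making inertia semisimple and then using congruences inside a torus
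is the method of \cite{DHKM} and of Cotner \cite{Cotner}, who proves a much more general
result. We only arrange it so as to treat all primes at once. The applications to the
Fargues--Scholze correspondence given in \cite{DL} are not revisited.

\section{Finite groups}

\subsection{A vanishing lemma}
Here $G$ is either a finite group or the group of $F$-points of a reductive group. Fix a
Haar measure that gives volume $1$ to some open pro-$p$ subgroup. Every compact open subset
of a power of $G$ then has volume in $\ZM[\frac1p]$. Let $\HC_R(G)$ be the convolution
algebra of locally constant, compactly supported functions $G\to R$.

\begin{Lem}\label{vanish}
Let $g\in G$ have finite order, divisible by a prime $\ell\neq p$. If $f\in\HC_R(G)$ is
idempotent and invariant under conjugation by $g$, then $f(g)=0$.
\end{Lem}

\begin{proof}
Choose $a$ such that $G$ has no element of order $\ell^a$. This is possible for
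$G\subset \mathrm{GL}_r(F)$, because such an element has an eigenvalue of order $\ell^a$
in an extension of $F$ of degree at most $r$, which forces $\ell^a<q^r$.

Let $n>a$ and $N=\ell^n$. As $f$ equals its $N$-th convolution power,
\[ f(g)=\int_Y f(x_1)\cdots f(x_N),\qquad
   Y:=\{(x_1,\dots,x_N)\in G^N : x_1\cdots x_N=g\}, \]
where $Y$ is identified with $G^{N-1}$ by forgetting $x_N$. Consider the homeomorphism
\[ c:Y\to Y,\qquad (x_1,\dots,x_N)\mapsto(x_2,\dots,x_N,g^{-1}x_1g). \]
It preserves the integrand, and it preserves the measure since $G$ is unimodular. It has
finite order since $c^N$ is conjugation by $g^{-1}$.

We claim that the length of every orbit of $c$ is divisible by $\ell^{n-a}$. Extend a
point of $Y$ to an infinite sequence by $x_{i+N}=g^{-1}x_ig$. Then $c$ is the shift, and
any $N$ consecutive terms have product $g$. Suppose that the orbit has length $d=\ell^mu$
with $\ell\nmid u$ and $m\leq n$. The sequence is $d$-periodic, and grouping its first
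$Nu$ terms in two ways gives
\[ (x_1\cdots x_d)^{\ell^{n-m}}=g^u. \]
The order of $g^u$ is divisible by $\ell$, so $x_1\cdots x_d$ has finite order divisible
by $\ell^{n-m}$. Hence $n-m<a$, which proves the claim.

A point whose orbit has length $d$ has a $c^d$-stable compact open neighbourhood $V$ such
that $V,cV,\dots,c^{d-1}V$ are disjoint. A $c$-stable compact open subset $C$ of their
union has volume $d\vol(C\cap V)\in\ell^{n-a}\ZM[\frac1p]$. By compactness, every
$c$-stable compact open subset of $Y$ is a finite disjoint union of such sets $C$. Applying
this to the finitely many non-zero level sets of the integrand, we get
$f(g)\in\ell^{n-a}R$. Since $n$ is arbitrary and $R$ embeds in $\overline{\ZM}_\ell$, we
conclude that $f(g)=0$.
\end{proof}

\subsection{The Steinberg character}\label{st}
Consider the group of rational points of a connected reductive group over a finite field
of characteristic $p$. Its Steinberg representation is irreducible and has a non-zero
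vector fixed by a Borel subgroup. Its character $\St$ vanishes on the elements of order
divisible by $p$ \cite[Ch.~6]{Carter}. So Theorem \ref{A} is contained in the next
statement.

\begin{The}\label{finite}
Let $G$ be a finite group with an irreducible complex character $\xi$ that vanishes on the
non-trivial $p$-elements. Then $0$ and $1$ are the only central idempotents of $RG$.
\end{The}

\begin{proof}
Let $e=\sum e(g)g$ be a central idempotent. Replacing $e$ by $1-e$ if necessary, we may
assume that $\xi(e)=0$. By Lemma \ref{vanish}, $e$ is supported on $p$-elements, so
$\xi(e)=e(1)\xi(1)$. Hence $\dim e\,\CM G=|G|\,e(1)=0$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic groups}

From now on $G=\Gf(F)$. We do not assume that $\Gf$ is quasi-split unless we say so. Our
references for Bruhat--Tits theory are \cite{BT2} and \cite{KP}.

\subsection{The depth \texorpdfstring{$0$}{0} summand}
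For a vertex $x$ of the reduced building, let $G_x$ be the parahoric subgroup and $G_x^+$
its largest normal pro-$p$ subgroup. Then $G_x/G_x^+=\overline{\Gf}_x(k)$ for a connected
reductive $k$-group $\overline{\Gf}_x$. Let $e_x^+\in\HC_R(G)$ be the idempotent that
averages over $G_x^+$. A smooth $RG$-module $V$ has depth $0$ if $V=\sum_xe_x^+V$. These
modules form a direct factor of the category of smooth $RG$-modules \cite[App.~A]{Dat09},
cut out by an idempotent $\varepsilon_0$ of its center $\ZG_R(G)$. Put
$\ZG^0:=\varepsilon_0\ZG_R(G)$. The blocks of $\Rep_R^0(G)$ correspond to the primitive
idempotents of $\ZG^0$. Note that $\ZG^0$ acts on complex representations, since they are
$RG$-modules.

The proof of Theorem \ref{finite} carries over to $G$ in the following form.

\begin{Pro}\label{iwahori}
Every non-zero idempotent $\varepsilon\in\ZG^0$ acts as the identity on some irreducible
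complex representation that has a non-zero vector fixed by an Iwahori subgroup.
\end{Pro}

\begin{proof}
Let $\varepsilon$ act on the left regular representations $\HC_R(G)\subset\HC_\CM(G)$. It
commutes with translations and convolutions on both sides. As $\varepsilon$ is non-zero on
some module of depth $0$, there is a vertex $x$ with $f:=\varepsilon(e_x^+)\neq0$. The
function $f$ is $R$-valued and invariant under $G_x$-conjugation, and it is a central
idempotent of $e_x^+\HC_\CM(G)e_x^+$.

We first check that $f(1)\neq0$. The function $f^*(g):=\overline{f(g^{-1})}$ is also a
central idempotent of this algebra, so $h:=f-f*f^*$ satisfies $h*h^*=0$. Evaluating at $1$
gives $\int|h|^2=0$. Thus $f=f*f^*$ and $f(1)=\int|f|^2>0$.

An element of $G_x/G_x^+$ of order prime to $p$ lifts to an element of $G_x$ of the same
order, because $G_x^+$ is pro-$p$. By Lemma \ref{vanish}, $f$ vanishes on all such
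elements except the identity. Inflate the Steinberg character of $G_x/G_x^+$ to $G_x$ and
extend it by zero to $G$. Then
\[ \varepsilon(\St)(1)=(f*\St)(1)=\int_{G_x}f(g^{-1})\St(g)\,dg
   =\vol(G_x^+)f(1)\St(1)\neq0. \]

Let $J\subset G_x$ be an Iwahori subgroup, that is, the inverse image of a Borel subgroup,
and let $e_J\in\HC_\CM(G)$ be its averaging idempotent. By \S\ref{st}, $\St$ lies in the
two-sided ideal generated by $e_J$. Hence $\varepsilon(e_J)\neq0$. Any irreducible quotient
of the complex representation generated by this $J$-fixed vector has the required
properties.
\end{proof}

\subsection{The Kottwitz map}\label{kottwitz}
Let $\Sf$ be a maximal $F$-split torus of $\Gf$, with apartment $\AC$ and centralizer
$\Mf$. Choose an $F$-torus $\Sf'\supset\Sf$ that becomes a maximal split torus over the
maximal unramified extension $F^{\rm nr}$ \cite[5.1.12]{BT2}. Its centralizer
$\Tf\subset\Mf$ is a maximal torus, contained in a Borel subgroup defined over
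$F^{\rm nr}$. \emph{If $\Gf$ is quasi-split, then $\Mf=\Tf$.}

Put $X=X_*(\Tf)$, let $Q\subset X$ be the coroot lattice, and put $\pi_1(\Gf)=X/Q$. We use
the following standard facts \cite[\S7.7 and Ch.~11]{KP}.
\begin{itemize}
\item The Kottwitz homomorphism $\kappa_G:G\to\pi_1(G):=(\pi_1(\Gf)_{I_F})^{\Fr}$ is
surjective and functorial in $\Gf$. If $G^0$ denotes its kernel, then $G_x$ is the
stabilizer of $x$ in $G^0$.
\item The group $M^1:=\kappa_M^{-1}(\pi_1(M)_{\rm tors})$ is the maximal compact subgroup
of $M$, and likewise for $T^1\subset T$. It fixes $\AC$ pointwise, and $M^1\cap G^0=M^0$.
\end{itemize}
Write $L[p^\infty]$ for the $p$-primary torsion of an abelian group $L$, and put
$\Lambda:=X_{I_F}[p^\infty]$.

\begin{Lem}\label{lattice}
The map $\Lambda\to\pi_1(\Gf)_{I_F}$ is injective, and the map
$(X_{P_F}[p^\infty])^{I_F}\to\Lambda$ is bijective.
\end{Lem}

\begin{proof}
The group $I_F$ permutes the simple coroots, so $Q_{I_F}$ is torsion free. The map
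$Q_{I_F}\to X_{I_F}$ is rationally injective, hence injective, so its image meets
$\Lambda$ trivially. For the second assertion, $I_F$ acts on $X_{P_F}\otimes\ZM_{(p)}$
through a finite group of order prime to $p$, so its invariants map isomorphically onto
its coinvariants. Now take torsion subgroups.
\end{proof}

We regard $\Lambda$ as a subgroup of $\pi_1(\Gf)_{I_F}$. We have $X=X^*(\HT)$ as
$I_F$-modules and $\pi_1(\Gf)=X^*(Z(\HG))$ as $W_F$-modules. The actions of $\Fr$ on $X$
and $X^*(\HT)$ may differ if $\Gf$ is not quasi-split, but by the lemma they agree on
$\Lambda$. So the group $A$ of the introduction is
\[ A=\Lambda^{\Fr}=\Lambda\cap\pi_1(G)=\kappa_G(T_p), \]
where $T_p$ is the Sylow pro-$p$ subgroup of $T^1$. Let $A_M\supset A$ be the Sylow
$p$-subgroup of $\kappa_G(M^1)\simeq M^1/M^0$. If $\Gf$ is quasi-split, then $A_M=A$.

Finally, we view $\Psi:=\Hom(\pi_1(G),R^\times)$ as a group of characters of $G$. They
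have depth $0$. Since $R^\times$ is divisible, every character of a finite subgroup of
$\pi_1(G)$ extends to an element of $\Psi$.

\subsection{The group side}
Let $\Ind$ denote unnormalized parabolic induction from $M$ to $G$ along a fixed minimal
parabolic subgroup. We need two classical results on complex representations.
\begin{itemize}
\item[(C1)] An irreducible representation with a non-zero Iwahori-fixed vector is a
subquotient of $\Ind\theta$ for some character $\theta$ of $M/M^0$. This is due to Borel
and Casselman; see \cite[\S11.5]{Haines14} for the present generality.
\item[(C2)] For an irreducible representation $\rho$ of $M$, the representations
$\Ind(\rho\otimes\nu)$, with $\nu$ a character of $M/M^1$, all lie in one block of
$\Rep_\CM(G)$ \cite{BD}.
\end{itemize}
An idempotent $\varepsilon\in\ZG^0$ acts on a character $\chi\in\Psi$ by a scalar
$\varepsilon[\chi]\in\{0,1\}$. It acts by the same scalar on the base change of $\chi$ to
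any $R$-algebra.

\begin{Lem}\label{upper}
Let $\varepsilon\in\ZG^0$ be an idempotent.
\begin{enumerate}
\item If $\varepsilon\neq0$, then $\varepsilon[\chi]=1$ for some $\chi\in\Psi$.
\item The scalar $\varepsilon[\chi]$ depends only on the restriction of $\chi$ to $A_M$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Proposition \ref{iwahori} and (C1), $\varepsilon$ is non-zero on $\Ind\theta$ for
some character $\theta$ of $M/M^0$. Choose $\chi\in\Psi$ that agrees with $\theta$ on
$M^1$. Since $\chi$ embeds in $\Ind(\chi|_M)$, (C2) gives $\varepsilon[\chi]=1$.

(2) For the same reason, $\varepsilon[\chi]$ depends only on $\chi|_{M^1}$. A character of
$M^1/M^0$ that is trivial on $A_M$ extends to an element of $\Psi$ of finite order prime
to $p$. So it suffices to prove that $\varepsilon[\chi\eta]=\varepsilon[\chi]$ when the
order of $\eta\in\Psi$ is a power of a prime $\ell\neq p$. This holds because $\chi\eta$
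and $\chi$ coincide modulo a maximal ideal of $R$ containing $\ell$.
\end{proof}

\begin{Lem}\label{lower}
There is a decomposition $\varepsilon_0=\sum_{\psi\in A^\vee}\varepsilon_\psi$ into
orthogonal idempotents of $\ZG^0$ such that, for $\chi\in\Psi$, we have
$\varepsilon_\psi[\chi]=1$ if and only if $\chi|_A=\psi$.
\end{Lem}

\begin{proof}
For a vertex $x$, let $G'_x$ be its stabilizer in $\kappa_G^{-1}(A)$, and let $U_x$ be the
largest normal pro-$p$ subgroup of $G'_x$. Then $U_{gx}=gU_xg^{-1}$ and
$U_x\cap G^0=G_x^+$.

We claim that $T_p\subset U_x$ if $x\in\AC$. Conjugation by $t\in T_p$ is an automorphism
of the parahoric group scheme at $x$ that is trivial on the closure of $\Sf'$. The
resulting automorphism of $\overline{\Gf}_x$ is thus trivial on a maximal torus. It is
therefore conjugation by a $\bar k$-point of that torus, and has order prime to $p$. But
$t^{p^j}\in G_x^+$ for large $j$, so this automorphism is trivial. It follows that the
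pro-$p$ group $T_pG_x^+$ is normal in $G'_x=T_pG_x$, which proves the claim.

Any two vertices $x,y$ lie in some apartment $g\AC$. Then $U_x\cap U_y$ contains
$gT_pg^{-1}$, so $\kappa_G(U_x\cap U_y)=A$. In particular $U_x/G_x^+\simeq A$. Let
$e_{x,\psi}\in\HC_R(G)$ be the idempotent of the character $\psi\circ\kappa_G$ of $U_x$.
Distinct elements of $A^\vee$ give distinct characters of $U_x\cap U_y$, so
\[ e_x^+=\sum_\psi e_{x,\psi},\qquad e_{x,\psi}\,e_{y,\psi'}=0\quad\text{for }\psi\neq\psi'. \]
A module $V$ of depth $0$ is thus the sum of the $G$-submodules
$V_\psi:=\sum_xe_{x,\psi}V$. The submodule $V_\psi\cap\sum_{\psi'\neq\psi}V_{\psi'}$ is
killed by all the $e_{x,\psi''}$, hence by all the $e_x^+$. It has depth $0$, so it is
zero. Therefore $V=\bigoplus_\psi V_\psi$, functorially in $V$, and we let
$\varepsilon_\psi$ be the projection onto $V_\psi$.
\end{proof}

\begin{The}\label{group}
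If $\Gf$ is quasi-split, the $\varepsilon_\psi$ are the primitive idempotents of $\ZG^0$.
\end{The}

\begin{proof}
Each $\psi$ extends to an element of $\Psi$, so $\varepsilon_\psi\neq0$. Let
$\varepsilon\in\varepsilon_\psi\ZG^0$ be a non-zero idempotent. By Lemma \ref{upper}(1),
$\varepsilon[\chi]=1$ for some $\chi$, which must extend $\psi$. As $A_M=A$, Lemma
\ref{upper}(2) shows that $\varepsilon[\chi]=1$ for every $\chi$ extending $\psi$. So
$\varepsilon_\psi-\varepsilon$ kills every element of $\Psi$, and it is zero by Lemma
\ref{upper}(1).
\end{proof}

\subsection{The dual group side}
The group $W_F^0/P_F$ is generated by $\Fr$ and a topological generator $s$ of tame
inertia, subject to $\Fr\, s\,\Fr^{-1}=s^q$. It acts on $H:=\HG^{P_F}$ through a finite
quotient $\Gamma$, in which $s$ has order prime to $p$. Working in $H\rtimes\Gamma$, we
have
\[ \XC:=Z^1(W_F^0/P_F,H)=\{(\sigma,\Phi)\in Hs\times H\Fr : \Phi\sigma\Phi^{-1}=\sigma^q\}. \]
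We use the following facts.
\begin{itemize}
\item[(D1)] The $R$-group scheme $H$ is smooth with constant component group. The scheme
$\ZC=\HG\times^H\XC$ is flat and of finite presentation over $R$
\cite[\S1.2 and Thm.~4.1]{DHKM}.
\item[(D2)] Let $K$ be $P_F$ or $I_F$. Over $\Qb$, the group $\HG^{K,\circ}$ is reductive
with Borel pair $(\HB^{K,\circ},\HT^{K,\circ})$, and $\pi_0(\HT^K)\to\pi_0(\HG^K)$ is
bijective \cite[Prop.~4.1]{Haines15}.
\item[(D3)] A semisimple element of a linear algebraic group over $\Qb$ normalizes a Borel
pair of the neutral component \cite[Thm.~7.5]{Steinberg}.
\end{itemize}

\begin{Lem}\label{diag}
Let $L$ be a finitely generated abelian group. Two $\Qb$-points of
$\operatorname{Spec}R[L]$ that agree on $L[p^\infty]$ lie in the same connected component.
In particular, every $\Qb$-point lies in the component of a point of $p$-power order.
\end{Lem}

\begin{proof}
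Write $L=L_{\rm tors}\oplus L'$. Tori are connected, so we may assume that both points are
trivial on $L'$. They are then $R$-points whose ratio has order prime to $p$. Two
$R$-points whose ratio has $\ell$-power order, with $\ell\neq p$, meet in characteristic
$\ell$. Now proceed one prime at a time.
\end{proof}

For $t\in\HT^{I_F}(\Qb)=\Hom(X_{I_F},\Qb^\times)$, put $\varphi_t:=(s,t\Fr)\in\XC(\Qb)$.

\begin{Pro}\label{unram}
Every connected component of $\ZC$ contains some $\varphi_t$.
\end{Pro}

\begin{proof}
By flatness, the component has a $\Qb$-point. It is stable under conjugation since $\HG$
is connected, so it contains a point $(\sigma,\Phi)\in\XC(\Qb)$. We move this point in
four steps, without leaving the component. All groups are taken over $\Qb$, except in the
third step.

\emph{Step 1: we may assume that $\sigma\in\HT^{P_F}s$.} Let
$\sigma=\sigma_{\rm ss}\exp(\nu)$ be the Jordan decomposition. By its uniqueness, the line
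$\lambda\mapsto(\sigma_{\rm ss}\exp(\lambda\nu),\Phi)$ lies in $\XC$. So we may take
$\sigma$ semisimple. By (D3), after conjugation $\sigma$ normalizes
$(\HB^{P_F,\circ},\HT^{P_F,\circ})$. So do $s$ and $\HT^{P_F}$, and
$H=H^\circ\HT^{P_F}$ by (D2). Hence $\sigma=ts$ with $t\in\HT^{P_F}$.

\emph{Step 2: we may assume that $\Phi=un\Fr$, where $u\in\HT^{P_F}$ and
$n\in\HG^{I_F}(R)$ normalizes $\HT$.} The torus $\HT_0:=\HT^{I_F,\circ}$ contains the image
of the sum of the positive coroots, so its centralizer in $\HG$ is $\HT$. As
$\HT\cap C_H(\sigma)=\HT^{I_F}$, it is a maximal torus of $C:=C_H(\sigma)^\circ$. We have
$\Phi C\Phi^{-1}=C_H(\sigma^q)^\circ\supset C$, so $\Phi$ normalizes $C$. Moving $\Phi$ in
the connected set $\Phi C$, we may assume that it normalizes $\HT_0$. Then $\Phi\Fr^{-1}$
normalizes $\HT_0$, hence $\HT$. Its image $w$ in the Weyl group is fixed by $I_F$, because
all its $I_F$-conjugates act in the same way on $\HT_0$. Take for $n$ the Tits lift of $w$,
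that is, the product of the standard lifts of simple reflections along a reduced
expression. It does not depend on the expression \cite[9.3.3]{Springer}, so it is fixed by
$I_F$.

\emph{Step 3: we may assume that $t$ has $p$-power order.} Keep $n$ fixed. Since $n$
commutes with $s$, the pair $(ts,un\Fr)$ lies in $\XC$ if and only if
\[ u\cdot{}^{s^q}u^{-1}\cdot{}^{n\Fr}t=t\cdot{}^st\cdots{}^{s^{q-1}}t. \]
This equation defines the kernel of a homomorphism
$\HT^{P_F}\times\HT^{P_F}\to\HT^{P_F}$ over $R$. The kernel is a diagonalizable $R$-group
scheme that maps to $\XC$, and we apply Lemma \ref{diag} to it.

\emph{Step 4: conclusion.} Now $\sigma$ lies in $\Omega\rtimes\langle s\rangle$ for a
finite $p$-group $\Omega\subset\HT^{P_F}$. Being conjugate to $\sigma^q$, it has order
prime to $p$. By the Schur--Zassenhaus theorem it is $\Omega$-conjugate to $s$, so we may
assume that $\sigma=s$. A pair $(s,g\Fr)$ lies in $\XC$ exactly when $g\in H$ commutes with
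$s^q$, that is, when $g\in\HG^{I_F}$. By (D2) we can move $g$ into $\HT^{I_F}$.
\end{proof}

\begin{The}\label{dual}
The points $\varphi_t$ and $\varphi_{t'}$ lie in the same connected component of $\ZC$ if
and only if $t|_A=t'|_A$. Hence the components of $\ZC$ are indexed by $A^\vee$.
\end{The}

\begin{proof}
Suppose that $t'/t$ is trivial on $A=\ker(\Fr-1\mid\Lambda)$. By duality for the finite
group $\Lambda$, there is $y\in\HT^{I_F}(\Qb)$ such that $t'/t$ and $y\,\Fr(y)^{-1}$ agree
on $\Lambda$. After conjugating $\varphi_t$ by $y$, we may therefore assume that
$t|_\Lambda=t'|_\Lambda$. By Lemma \ref{diag}, $t$ and $t'$ then lie in the same component
of the $R$-scheme $\HT^{I_F}$, which maps to $\XC$.

Conversely, let $a\in A$. By Lemma \ref{lattice}, it lifts to a $W_F$-invariant torsion
element $\tilde a$ of $X_{P_F}=X^*(\HT^{P_F})$. By (D2) and (D1), we may view $\tilde a$ as
a $W_F$-invariant character of the constant group $\pi_0(H)$. The function
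$(\sigma,\Phi)\mapsto\tilde a(\Phi\Fr^{-1})$ on $\XC$ is locally constant and
$H$-invariant, so it defines a locally constant function on $\ZC$. Its value at
$\varphi_t$ is $t(a)$.

The last assertion now follows from Proposition \ref{unram}.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{pf}
We have $Z(\HG)^{I_F}(R)=\Hom(\pi_1(\Gf)_{I_F},R^\times)$ and $\chi_z=z\circ\kappa_G$. The
map $z\mapsto z|_A$ is onto $A^\vee$. Theorems \ref{group} and \ref{dual} label both the
blocks and the components by $A^\vee$, in such a way that $\chi_z$ and $\varphi_z$ both
receive the label $z|_A$. This gives the bijection and its uniqueness. Since
$\chi_z\chi_{z'}=\chi_{zz'}$ and $\varphi_z\varphi_{z'}=\varphi_{zz'}$, twisting by $z$
multiplies the labels on both sides by $z|_A$. If $\Gf$ is tamely ramified, then
$X_{P_F}=X$ is torsion free, and $A=0$ by Lemma \ref{lattice}. \qed

\medskip

The bijection of \cite{DL} is also equivariant and matches the trivial representation with
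the trivial parameter, so it agrees with this one. (If class field theory is normalized by
the geometric Frobenius, replace $\varphi_z$ by $\varphi_{z^{-1}}$ in the statement.)

\subsection{Groups that are not quasi-split}\label{general}
Quasi-splitness was used only in Theorem \ref{group}. To prove Theorem \ref{C}, we
therefore have to show that the $\varepsilon_\psi$ are always primitive. The argument
extends the treatment in \cite{DL} of $D^\times/F^\times$, for $D$ a division algebra of
degree $p$.

By Lemma \ref{upper}, an idempotent $\varepsilon\in\ZG^0$ is determined by the function
$\chi\mapsto\varepsilon[\chi]$, which factors through the finite group
$\Hom(A_M,R^\times)$. So $\Rep^0_R(G)$ is a finite product of blocks, and twisting gives a
transitive action of this group on them. Their common stabilizer is the annihilator of a
subgroup $A'\subset A_M$, and $A\subset A'$ by Lemma \ref{lower}. There are $|A'|$ blocks,
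so we must prove that $A'=A$. This is the content of the next lemma.

\begin{Lem}
For every $a\in A_M\setminus A$ there is $\chi\in\Psi$ that stabilizes a block and
satisfies $\chi(a)\neq1$.
\end{Lem}

\begin{proof}
Write $a=\kappa_G(m)$ with $m\in M^1$. Then $\kappa_M(m)$ has order $p^j$ for some $j$. We
first show that its image in $\pi_1(\Mf_{\rm ad})_{I_F}$ is non-zero. Let $Q_M$ be the
coroot lattice of $\Mf$, and let $X'$ be the cocharacter lattice of the image of $\Tf$ in
$\Mf_{\rm ad}$. If the image were zero, we could lift $\kappa_M(m)$ to some
$\lambda\in X_{I_F}$ that dies in $X'_{I_F}$. Now $p^j\lambda$ comes from $(Q_M)_{I_F}$,
which injects into $X'_{I_F}$ as in the proof of Lemma \ref{lattice}. So $p^j\lambda=0$ and
$a\in\Lambda\cap\pi_1(G)=A$, a contradiction.

The adjoint group $\Mf_{\rm ad}$ is anisotropic. By the theorem of Kneser and
Bruhat--Tits \cite[Ch.~10]{KP}, it is a product of groups
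$\operatorname{Res}_{E/F}\mathrm{PGL}_1(D)$, with $D$ a central division algebra over a
finite separable extension $E$ of $F$. On $D^\times/E^\times$, the kernel of the Kottwitz
map is $\mathcal O_D^\times/\mathcal O_E^\times$. Conjugation identifies the quotient with
the Galois group of the residue extension $k_D/k_E$. So, for one of the factors, $m$ acts
on $k_D$ by a $k_E$-automorphism $\gamma\neq1$ of $p$-power order.

The image of $M^0$ in $k_D^\times/k_E^\times$ contains that of $\mathrm{SL}_1(D)$, hence
that of the norm one subgroup $k_D^1$. If $\gamma$ acted trivially on this image, it would
act trivially on each quotient of the filtration
$1\subset k_E^\times\subset k_E^\times k_D^1\subset k_D^\times$. This is impossible, since
$\gamma\neq1$ has $p$-power order and $p\nmid|k_D^\times|$. Thus $M^0$ has a smooth
character $\eta$ of order prime to $p$ whose stabilizer $M_\eta$ in $M$ does not contain
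$m$.

The group $M/M_\eta$ is finite and abelian. Choose a character $\omega$ of it with
$\omega(m)\neq1$, and $\chi\in\Psi$ that agrees with $\omega$ on $M^1$. Let $\rho$ be an
irreducible complex representation of $M$ containing $\eta$. By Clifford theory it is
induced from $M_\eta$, so $\rho\otimes\omega\simeq\rho$. It has depth $0$, hence so does
$\Ind\rho$ \cite[Thm.~5.2]{MP}. By (C2), the representations $\Ind\rho$ and
$(\Ind\rho)\otimes\chi\simeq\Ind(\rho\otimes\omega^{-1}\chi|_M)$ lie in the same block. So
$\chi$ stabilizes this block, and $\chi(a)=\omega(m)\neq1$.
\end{proof}

\begin{thebibliography}{DHKM}

\bibitem[BD]{BD} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par
P.~Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann,
1984, 1--32.

\bibitem[BT]{BT2} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II},
Publ. Math. IH\'ES \textbf{60} (1984).

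\bibitem[Ca]{Carter} R.~W.~Carter, \emph{Finite groups of Lie type: conjugacy classes and
complex characters}, Wiley, 1985.

\bibitem[Cl]{Cliff} G.~H.~Cliff, \emph{Zero divisors and idempotents in group rings},
Canad. J. Math. \textbf{32} (1980), 596--602.

\bibitem[Co]{Cotner} S.~Cotner, \emph{Connected components of the moduli space of
L-parameters}, arXiv:2404.16716.

\bibitem[D1]{Dat03} J.-F.~Dat, \emph{Quelques propri\'et\'es des idempotents centraux des
groupes $p$-adiques}, J. reine angew. Math. \textbf{554} (2003), 69--103.

\bibitem[D2]{Dat09} J.-F.~Dat, \emph{Finitude pour les repr\'esentations lisses de groupes
$p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

\bibitem[DF]{DF} J.-F.~Dat and J.~Fintzen, \emph{Parametrization and reduction to depth
zero of $\overline{\ZM}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

\bibitem[DHKM]{DHKM} J.-F.~Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Moduli of
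Langlands parameters}, J. Eur. Math. Soc. \textbf{27} (2025); arXiv:2009.06708.

\bibitem[DL]{DL} J.-F.~Dat and T.~Lanard, \emph{Depth zero representations over
$\overline{\ZM}[\frac1p]$}, arXiv:2202.03982.

\bibitem[H1]{Haines14} T.~J.~Haines, \emph{The stable Bernstein center and test functions
for Shimura varieties}, in Automorphic forms and Galois representations, vol.~2, LMS
Lecture Note Ser. \textbf{415}, 2014, 118--186.

\bibitem[H2]{Haines15} T.~J.~Haines, \emph{On Satake parameters for representations with
parahoric fixed vectors}, Int. Math. Res. Not. (2015), 10367--10398; arXiv:1402.3812.

\bibitem[KP]{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach},
Cambridge University Press, 2023.

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal
$K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[O]{Osima} M.~Osima, \emph{Notes on blocks of group characters}, Math. J. Okayama
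Univ. \textbf{4} (1955), 175--188.

\bibitem[Sp]{Springer} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed.,
Birkh\"auser, 1998.

\bibitem[St]{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}
\end{document}
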